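\documentclass[10pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\RP}{\mathbb{R}P^3}
\newcommand{\HF}{\mathit{HF}}
\newcommand{\HFK}{\widehat{\mathit{HFK}}}
\newcommand{\CFK}{\mathit{CFK}}
\newcommand{\thk}{\operatorname{th}}
\newcommand{\dmin}{\delta_{\min}}
\newcommand{\dmax}{\delta_{\max}}
\newcommand{\dtop}{\delta_{\mathrm{top}}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Knot Floer thickness and the Cabling Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

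\begin{abstract}
The Cabling Conjecture predicts that no hyperbolic knot in $S^3$ has a reducible surgery. It is known for knots with thin knot Floer homology. We treat knots of arbitrary thickness, and show that a hyperbolic knot $K$ with a reducible surgery satisfies $g(K)\leq 3\thk(K)+4$, unless the surgery has an $\RP$ summand, the slope is $\pm 2\det(K)$, and $\det(K)$ lies in an explicit range. For thickness one we reduce the possible genera and slopes to a short list. In particular, a knot of thickness one and genus at least five satisfies the conjecture whenever $3\det(K)\neq 2g(K)-3$.
\end{abstract}

\maketitle

\section{Introduction}

Write $S^3_r(K)$ for the result of Dehn surgery of slope $r$ on a non-trivial knot $K\subset S^3$. We say that $r$ is a \emph{reducing slope} when some embedded $2$-sphere in $S^3_r(K)$ fails to bound a ball. Cables supply examples: if $K$ is the $(p,q)$-cable of a knot $J$, then the cabling annulus has slope $pq$, and $S^3_{pq}(K)\cong L(p,q)\# S^3_{q/p}(J)$. No other examples are expected.

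\begin{conjecture}[Cabling Conjecture, Gonz\'alez-Acu\~na -- Short \cite{GAS86}]
Every reducing slope of a knot in $S^3$ is the slope of a cabling annulus.
\end{conjecture}

Moser \cite{Mos71} and Scharlemann \cite{Sch90} settled the cases of torus knots and satellites, so what remains is to show that hyperbolic knots have no reducing slopes. Among other cases, this has been done for alternating knots \cite{MT92}, knots of genus one \cite{BZ96}, strongly invertible knots \cite{EM92} and symmetric knots \cite{HS98}.

We organize the problem by the complexity of knot Floer homology. The vector space $\HFK(K)$ carries an Alexander grading $A$ and a Maslov grading $M$. The \emph{thickness} $\thk(K)$ is the difference between the largest and smallest values that $\delta=A-M$ takes on it, and $K$ is \emph{thin} if $\thk(K)=0$. DeYeso \cite{DeY25} proved that a thin hyperbolic knot can have a reducing slope only if, up to mirroring, it is an $L$-space knot and the slope is $2g(K)-1$. Bodish and DeYeso \cite{BD25} removed this exception, which established the conjecture for thin knots. They did so by showing that a hyperbolic $L$-space knot with a reducing slope has $\thk(K)\geq \ell-1$, where $\ell$ is the least prime factor of $2g(K)-1$. Our main result applies to every hyperbolic knot, whatever its thickness.

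\begin{theorem}\label{thm:main}
Let $K$ be a hyperbolic knot in $S^3$ with a reducing slope $r$. Then at least one of the following holds.
\begin{enumerate}
\item $g(K)\leq 3\thk(K)+4$.
\item The only lens space summand of $S^3_r(K)$ is $\RP$, the slope is $r=\pm2\det(K)$, and
\[
2g(K)-2=k\det(K)+\rho
\]
for odd integers $k\geq 3$ and $0<\rho<\det(K)$ with $k\rho\leq 2\thk(K)+3$.
\end{enumerate}
\end{theorem}

The second alternative confines the determinant to a bounded range, so the conjecture holds for large genus once the thickness and determinant are fixed.

\begin{corollary}\label{cor:large}
A knot $K$ with $g(K)>3\thk(K)+4$ satisfies the Cabling Conjecture unless
\[
\frac{g(K)}{\thk(K)+2}\leq \det(K)<\frac{2g(K)}{3}.
\]
Whatever its determinant, every odd reducing slope of such a knot is the slope of a cabling annulus.
\end{corollary}

The Turaev genus is an upper bound for the thickness \cite{Low08}, so it may replace $\thk(K)$ in both statements. A reducing slope of a hyperbolic $L$-space knot is odd \cite{HLZ15}, so for these knots we obtain $\thk(K)\geq (g(K)-4)/3$. The bound $\ell-1$ above is less than $\sqrt{2g(K)}$ whenever $2g(K)-1$ is composite.

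In the first case beyond thin knots we can be much more precise.

\begin{theorem}\label{thm:one}
Let $K$ be a hyperbolic knot with $\thk(K)\leq 1$ and a reducing slope $r$. Then either
\[
(g(K),|r|)\in\{(2,2),\,(2,3),\,(3,5),\,(4,3),\,(4,6)\},
\]
or $|r|=2\det(K)$ and $3\det(K)=2g(K)-3$. In particular, the Cabling Conjecture holds for knots with $\thk(K)\leq 1$, $g(K)\geq 5$ and $3\det(K)\neq 2g(K)-3$.
\end{theorem}

\begin{corollary}\label{cor:two}
A hyperbolic knot with $\thk(K)\leq 1$ has at most one reducing slope, and no surgery on it has more than two prime summands.
\end{corollary}

We do not rule out the listed cases for knots of thickness one, nor the second alternative of Theorem \ref{thm:main}. A remark in Section \ref{sec:remaining} explains why our obstruction cannot remove the latter.

Several general facts about reducible surgeries will be used. A reducing slope is non-zero \cite{Gab87} and integral \cite{GL87}, and the surgered manifold has a lens space summand \cite{GL89}. Two distinct reducing slopes must be consecutive integers \cite{GL96}. There are at most three prime summands, and when there are three, two are lens spaces and one is a homology sphere \cite{Say98,Val99,How02}. Finally, Matignon and Sayari \cite{MS03} showed that a reducing slope of a knot that is not a cable satisfies
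\begin{equation}\label{eq:MS}
2\leq |r|\leq 2g(K)-1.
\end{equation}
Hyperbolicity enters our proofs only through \eqref{eq:MS}, so Theorem \ref{thm:main} also holds for cables whose reducing slope is in this range. The $(3,1)$-cable of $T(2,2a+1)$ is such a knot. Its genus is $3a$, and its crossing number, hence its thickness, is $O(a)$. A linear bound is therefore the right order of growth in this generality.

Our obstruction is the periodicity that Hom, Lidman and Zufelt \cite{HLZ15} found in the Heegaard Floer homology of a manifold with a lens space summand. The top Alexander grading of $\HFK(K)$ produces a class of large Maslov grading in one $\mathrm{spin}^c$ structure, and periodicity demands a copy of it in others. The idea of obstructing this copy is DeYeso's \cite{DeY25}. It in turn draws on Hanselman's work on cosmetic surgeries \cite{Han23}, where the genus is also bounded in terms of the thickness. Comparisons of $d$-invariants across a reducible surgery appear in \cite{DeY25,BD25}. For thin knots the argument rests on an explicit description of the knot Floer complex by immersed curves. We replace that description by a grading estimate on $\ker U$ in the mapping cone, valid for all knots. The copy then forces $\thk(K)$ to be large, provided that its grading is not shifted too far by the $d$-invariants of the lens space. Most of the work goes into choosing a $\mathrm{spin}^c$ structure for which this shift is small.

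\section*{Organization}

Mirroring preserves genus, thickness and determinant, so we take all surgery slopes to be positive. Floer homology has coefficients in $\F=\Z/2\Z$.

Section \ref{sec:background} recalls periodicity, the $d$-invariants of lens spaces and the mapping cone formula. Section \ref{sec:gradings} defines an integer $\Gamma(t)$ for suitable $\mathrm{spin}^c$ structures $[t]$ and bounds it above in terms of the thickness. Section \ref{sec:initial} bounds it below when the lens space summand has order at least three. Section \ref{sec:remaining} treats $\RP$ summands and knots of thickness at most one, and ends with the proofs of the results above.

\section{Background Material}\label{sec:background}

We use the standard properties of $\HF^+$ \cite{OS04c,OS03} and of the knot Floer complex $\CFK^\infty$ \cite{OS04b,Ras03}. Until Subsection \ref{subsec:proofs}, $K$ is a knot of genus $g$, we put $n=g-1$, and we assume that
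\[
S^3_r(K)\cong L\# Y,\qquad 2\leq r\leq 2n+1,
\]
where $L$ is a lens space with $p=|H_1(L)|\geq 2$ and $Y\not\cong S^3$. Put $q=|H_1(Y)|$. Then $r=pq$, and $p$ and $q$ are coprime because $H_1(S^3_r(K))$ is cyclic.

\subsection{$\HF^+$ for reducible surgeries}

Label the $\mathrm{spin}^c$ structures on $S^3_r(K)$ by $[t]\in\Z/r\Z$ as in \cite{OS08}. The difference $[t+1]-[t]$ is a fixed generator of $H^2$, and the conjugate of $[t]$ is $[-t]$. It is convenient to subtract $(r-1)/4$ from all absolute gradings on $\HF^+(S^3_r(K))$, and we do so throughout. For $t\in\Z$ set
\[
D(t)=d(S^3_r(K),[t])-\frac{r-1}{4},\qquad e(t)=d(L,[t]|_L).
\]
Both functions are even, $D$ is $r$-periodic, and $e$ is $p$-periodic.

\begin{lemma}[Periodicity, {\cite[Lemma 2.6]{HLZ15}}]\label{lem:periodicity}
If $t\equiv t'\pmod q$, then $D(t')-D(t)=e(t')-e(t)$, and there is an isomorphism of $\F[U]$-modules
\[
\HF^+(S^3_r(K),[t])\cong \HF^+(S^3_r(K),[t'])
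\]
that raises gradings by $e(t')-e(t)$.
\end{lemma}

\begin{proof}
The two $\mathrm{spin}^c$ structures agree on $Y$, so the first claim is the additivity of $d$-invariants. The cited lemma, a consequence of the K\"unneth formula, gives a relatively graded isomorphism. It matches the bottoms of the towers, and this determines its degree.
\end{proof}

We need two facts about the function $e$.

\begin{lemma}\label{lem:lens}
\begin{enumerate}
\item For all $t$ and $t'$ we have $|e(t)-e(t')|\leq \lfloor p^2/4\rfloor/p$.
\item There are integers $1\leq b\leq c\leq p/2$, coprime to $p$, such that for all $s$
\[
|e(s+b)-e(s)|<1,\qquad |e(s+c)-e(s)|<1,
\]
\[
e(s+b+c)-e(s+b)-e(s+c)+e(s)\equiv\pm 2/p \pmod{2\Z}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Write $L=\pm L(p,a)$ with $0<a<p$. By \cite[Proposition 4.8]{OS03}, there is an affine labeling of $\mathrm{Spin}^c(L)$ by $i\in\Z/p\Z$ in which the $d$-invariants, up to an overall sign, are
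\[
d_i=\frac{(2i+1-p-a)^2-pa}{4pa}-d'_i\qquad(0\leq i<p+a),
\]
where $d'_i$ depends only on $i$ modulo $a$. This gives the relation of Lee and Lipshitz \cite{LL08},
\begin{equation}\label{eq:LL}
d_{i+a}-d_i=\frac{2i+1-p}{p}\qquad (0\leq i<p).
\end{equation}
Since $a$ generates $\Z/p\Z$, any difference $d_i-d_{i'}$ is a sum of distinct increments \eqref{eq:LL}. The positive increments add up to $\lfloor p^2/4\rfloor/p$, which proves (1).

Put $\Delta_i=d_{i+1}-d_i$. By \eqref{eq:LL}, the difference $\Delta_{i+a}-\Delta_i$ equals $2/p$ when $i\not\equiv -1$, and equals $2/p-2$ when $i\equiv-1$. Hence $\Delta_{a-1},\Delta_{2a-1},\dots,\Delta_{pa-1}$ is an arithmetic progression with difference $2/p$. Its sum is zero, so $|\Delta_i|\leq (p-1)/p$ for all $i$. Now $e(s)=\pm d_{i_0+\kappa s}$ for some $i_0$ and some unit $\kappa$ modulo $p$. Choose $b$ and $c$ so that $\kappa b$ and $\kappa c$ are congruent, in some order, to $\pm1$ and $\pm a$. Then (2) follows.
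\end{proof}

The next two lemmas are topological. We include their short proofs.

\begin{lemma}[{\cite[Proposition 1.4]{GAS86}}]\label{lem:GAS}
If $q=1$ and $K$ is fibered, then $r\leq g$.
\end{lemma}

\begin{proof}
The group $G=\pi_1(Y)$ is perfect, and is non-trivial by the Poincar\'e conjecture, so its rank is at least two. The commutator subgroup of $(\Z/r\Z)*G$ is a free product of $r$ copies of $G$, and has rank at least $2r$ by Grushko's theorem. It is a quotient of the commutator subgroup of the knot group, which is free of rank $2g$.
\end{proof}

\begin{lemma}\label{lem:det}
If $p=2$, then $q=\det(K)$.
\end{lemma}

\begin{proof}
The manifold $S^3_{2q}(K)$ has a unique connected double cover. It is $q$-surgery on the null-homologous lift of $K$ to the branched double cover, so its first homology has order $q\det(K)$. It is also a connected sum of two copies of $Y$, so that order is $q^2$.
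\end{proof}

\subsection{$\HF^+$ via the mapping cone}

Let $C$ be a reduced model of $\CFK^\infty(K)$. It is generated over $\F[U,U^{-1}]$ by a homogeneous basis of $\HFK(K)$. A basis element $x$ has filtration level $(i,j)=(0,A(x))$, and $U$ lowers $i$ and $j$ by one and $M$ by two. The largest Alexander grading that occurs is $g$ \cite{OS04a}, and $K$ is fibered if $\HFK(K,g)$ is one-dimensional \cite{Ghi08,Ni07}. Let
\[
A_s^+=H_*(C\{\max(i,j-s)\geq 0\}),\qquad B_s^+=H_*(C\{i\geq0\})\cong \HF^+(S^3).
\]
There are surjections $v_s\colon A_s^+\to B_s^+$ and $h_s\colon A_s^+\to B_{s+r}^+$, the first induced by projection. The map $v_s$ preserves the Maslov degree and $h_s$ lowers it by $2s$. Both are isomorphisms in large degrees. Moreover, $v_s$ is an isomorphism for $s\geq g$, and $h_s$ is an isomorphism for $s\leq -g$.

The \emph{tower} of $A_s^+$ is the image of a large power of $U$. Its lowest non-zero element, the \emph{bottom}, has Maslov degree $-2V_s$. The integers $V_s$ are non-negative and non-increasing in $s$, and $V_{-s}=V_s+s$ \cite{NW15,HLZ15}. It follows that
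\[
f(s)=s+2V_s
\]
is an even function of $s$ with $f(s+1)-f(s)=\pm1$.

We use the mapping cone formula of \cite{OS08} in the following truncated form (see also \cite[Section 2]{HLZ15} and \cite[Sections 2 and 3]{Gai17}). Since $0<r\leq 2n+1$, there is an exact sequence of $\F[U]$-modules
\begin{equation}\label{eq:cone}
0\longrightarrow \HF^+(S^3_r(K),[t])\longrightarrow \bigoplus_{\substack{s\equiv t\ (r)\\ -n\leq s\leq n}}A_s^+\xrightarrow{\ v+h\ }\bigoplus_{\substack{s\equiv t\ (r)\\ r-n\leq s\leq n}}B_s^+\longrightarrow 0,
\end{equation}
in which maps whose target does not appear are omitted. With our normalization, an element of Maslov degree $\ell$ in $A_s^+$ has grading
\begin{equation}\label{eq:grading}
\ell-s+s^2/r.
\end{equation}
The formula of Ni and Wu \cite[Proposition 1.6]{NW15} becomes
\begin{equation}\label{eq:NW}
D(s)=s^2/r-f(s)\qquad\text{for } |s|\leq r/2.
\end{equation}
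The next observation is also made in \cite[Section 3]{HLZ15}.

\begin{lemma}\label{lem:tower}
If $s\equiv t\pmod r$ and $|s|\leq r/2$, then the bottom of the tower of $\HF^+(S^3_r(K),[t])$ has a non-zero component in $A_s^+$.
\end{lemma}

\begin{proof}
In large gradings every map in \eqref{eq:cone} from an $A^+$ to a $B^+$ is an isomorphism. So a non-zero homogeneous element of the kernel has a non-zero component in the tower of every $A^+$. Apply $U$ until the grading is $D(t)$. By \eqref{eq:grading} and \eqref{eq:NW}, the component in $A_s^+$ is then the bottom of its tower.
\end{proof}

Finally, define
\[
\Phi(s)=s^2/r-D(s)\qquad\text{for all } s\in\Z.
\]
This function is even, agrees with $f$ when $|s|\leq r/2$, and satisfies $\Phi(s+r)=\Phi(s)+2s+r$. In particular, $\Phi(s)$ is an integer with the same parity as $s$.

\section{Thickness and Maslov grading differences}\label{sec:gradings}

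Let $\dmin$ and $\dmax$ be the extreme values of $\delta$ on $\HFK(K)$, and let $\dtop$ be its least value on $\HFK(K,g)$. Put
\[
\theta=\dtop-\dmin,\qquad\text{so that}\qquad 0\leq\theta\leq\thk(K).
\]
We begin by locating the kernel of $U$ on $A_s^+$. Part (2) will be needed only once, at the end of Lemma \ref{lem:oneB}.

\begin{lemma}\label{lem:kernel}
Let $z\in A_s^+$ be a non-zero element of Maslov degree $\ell$ with $Uz=0$.
\begin{enumerate}
\item We have $\ell\leq s-\dmin$. If equality holds, then $z$ is the bottom of the tower and $f(s)=\dmin$.
\item Either $\ell\geq s-\dmax-1$, or $\ell\in\{0,2s\}$.
\end{enumerate}
In particular, $f(s)\geq\dmin$ for all $s$.
\end{lemma}

\begin{proof}
Let $\widehat A=H_*(C\{\max(i,j-s)=0\})$. Multiplication by $U$ gives an exact sequence
\[
\widehat A_\ell\longrightarrow (A_s^+)_\ell\xrightarrow{\ U\ }(A_s^+)_{\ell-2}\longrightarrow \widehat A_{\ell-1},
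\]
so $\widehat A_\ell\neq0$. The complex computing $\widehat A$ has one generator $U^{\max(0,A(x)-s)}x$ for each basis element $x$. Its degree is
\[
M(x)-2\max(0,A(x)-s)=s-\delta(x)-|A(x)-s|\leq s-\dmin.
\]
Hence $\ell\leq s-\dmin$. The same vanishing shows that $U$ maps onto $A_s^+$ in all degrees at least $s-\dmin$, so every element in these degrees lies in the tower. If $\ell=s-\dmin$, then $z$ is therefore the bottom of the tower, and $-2V_s=s-\dmin$. This proves (1). Applying (1) to the bottom of the tower gives $f(s)\geq\dmin$.

For (2), suppose that $\ell<s-\dmax-1$. The complex computing $\widehat A$ has the subcomplex $C\{i=0,j<s\}\oplus C\{i<0,j=s\}$, with quotient $C\{i=0,j=s\}$. Every generator of $C\{i=0,j\geq s\}$ or of $C\{i\geq 0,j=s\}$ has degree at least $s-\dmax$. Thus $\widehat A_\ell$ is the homology of this subcomplex in degree $\ell$, which in turn is
\[
H_\ell(C\{i=0\})\oplus H_\ell(C\{j=s\}).
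\]
The first summand is non-zero only for $\ell=0$, and the second only for $\ell=2s$.
\end{proof}

Next we produce the classes that periodicity will have to copy.

\begin{lemma}\label{lem:top}
There is an injection of $\HFK(K,g)$ into the kernel of $U$ on the module $\HF^+(S^3_r(K),[n])$. Its image lies in the summand $A_n^+$ of \eqref{eq:cone}, and it sends a homogeneous element $x$ to a class of grading $n^2/r-\delta(x)-1$.
\end{lemma}

\begin{proof}
The kernel of the chain map inducing $v_n$ is $C\{i<0,j\geq n\}=U\cdot\HFK(K,g)$. This subcomplex has zero differential and is killed by $U$. Since $v_n$ is onto, it injects into $A_n^+$, with image $\ker v_n$. The map $h_n$ does not appear in \eqref{eq:cone}, so this image lies in $\HF^+(S^3_r(K),[n])$. The class $Ux$ has Maslov degree $g-\delta(x)-2=n-\delta(x)-1$, and \eqref{eq:grading} gives its grading.
\end{proof}

\begin{definition}
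For $t\in\Z$, let $m(t)$ be the largest value of $|s|$ with $s\equiv t\pmod r$ and $|s|\leq n$. Call $t$ \emph{central} if $m(t)<r/2$, and \emph{admissible} if $t\equiv n\pmod q$. For admissible $t$, define
\begin{equation}\label{eq:Gamma}
\Gamma(t)=\Phi(n)-\Phi(m(t))=\frac{n^2-m(t)^2}{r}+e(t)-e(n).
\end{equation}
\end{definition}

The two expressions agree because $D(m(t))=D(t)$ and $D(t)-D(n)=e(t)-e(n)$. The first shows that \emph{$\Gamma(t)$ is an integer with the same parity as $n-m(t)$}. If $t$ is central, then \eqref{eq:cone} has only one $A^+$ summand, so that $\HF^+(S^3_r(K),[t])=A^+_s$ with $|s|=m(t)$.

\begin{proposition}\label{prop:key}
Let $t$ be admissible and put $m=m(t)$. The kernel of $U$ on $\HF^+(S^3_r(K),[t])$ is non-zero in the grading
\[
\gamma=m^2/r-\dmin+\big(\Gamma(t)-\theta-1\big),
\]
and $\Gamma(t)\leq\theta+1$. If $\Gamma(t)=\theta+1$, then $f(m)=\dmin$. If in addition $t$ is central, then $r=2n+1$ and the part of $\HFK(K,g)$ with $\delta=\dtop$ is one-dimensional.
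\end{proposition}

\begin{proof}
Choose a non-zero homogeneous $x\in\HFK(K,g)$ with $\delta(x)=\dtop$, and let $z$ be its image under Lemma \ref{lem:top}. Lemma \ref{lem:periodicity} carries $z$ to a non-zero class $z'$ in the $\mathrm{spin}^c$ structure $[t]$. We have $Uz'=0$, and the grading of $z'$ is
\[
n^2/r-\dtop-1+e(t)-e(n)=\gamma.
\]
Some component of $z'$ in \eqref{eq:cone} is non-zero, say the one in $A_s^+$, and it is killed by $U$. By Lemma \ref{lem:kernel}(1) and \eqref{eq:grading},
\[
\gamma\leq s^2/r-\dmin\leq m^2/r-\dmin.
\]
This says that $\Gamma(t)\leq\theta+1$. If equality holds, then $|s|=m$ and Lemma \ref{lem:kernel}(1) gives $f(m)=\dmin$.

Suppose that equality holds and $t$ is central. Then $\HF^+(S^3_r(K),[t])=A_s^+$, and the kernel of $U$ in grading $\gamma$ is spanned by the bottom of the tower. By Lemma \ref{lem:periodicity}, the same is true of $\HF^+(S^3_r(K),[n])$ in the grading of $z$. So the part of $\HFK(K,g)$ with $\delta=\dtop$ is one-dimensional, and $z$ is the bottom of the tower. Since $z$ lies in $A_n^+$, Lemma \ref{lem:tower} shows that $n$ is the only integer $s'\equiv n\pmod r$ with $|s'|\leq r/2$. Thus $n<r/2$, and so $r=2n+1$.
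\end{proof}

We will mostly use the proposition in the following form.

\begin{corollary}\label{cor:key}
Let $t$ be admissible.
\begin{enumerate}
\item We have $\Gamma(t)\leq\thk(K)+1$. If equality holds, then $f(m(t))\leq f(s)$ for all $s$.
\item If $t$ is central, and either $r$ is even or $q=1$, then $\Gamma(t)\leq\thk(K)$.
\end{enumerate}
\end{corollary}

\begin{proof}
Part (1) is immediate from Proposition \ref{prop:key} and Lemma \ref{lem:kernel}. Suppose that $t$ is as in (2) and $\Gamma(t)=\thk(K)+1$. Then $\theta=\thk(K)$, so all of $\HFK(K,g)$ has $\delta=\dtop=\dmax$. By Proposition \ref{prop:key}, the knot $K$ is fibered and $r=2n+1$. Since $r$ is odd we must have $q=1$, and Lemma \ref{lem:GAS} gives $2n+1\leq n+1$. This is impossible because $n\geq1$.
\end{proof}

\section{Initial cases with $p\geq 3$}\label{sec:initial}

The inequality in Theorem \ref{thm:main}(1) reads $n\leq 3\thk(K)+3$. Since $\Gamma(t)$ is an integer, it follows from Corollary \ref{cor:key} as soon as we find either
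\begin{itemize}
\item an admissible $t$ with $\Gamma(t)>(n-1)/3$, or
\item a $t$ as in Corollary \ref{cor:key}(2) with $\Gamma(t)>(n-4)/3$.
\end{itemize}
Our first attempt is to make $m(t)$ small and to accept the worst possible value of $e(t)-e(n)$. Write
\[
2n=kq+\rho,\qquad 0\leq\rho<q.
\]

\begin{lemma}\label{lem:choice}
Suppose that $p\geq3$. There is an admissible $t$ such that
\begin{align}
\Gamma(t)&\geq \frac{p-1}{p}\Big(n-\frac{(p-1)q+p+1}{4}\Big) &&\text{if $p$ is odd},\label{eq:odd}\\
\Gamma(t)&\geq n-\frac{r+p}{4} &&\text{if $p$ is even and $k\not\equiv-1\ (\mathrm{mod}\ p)$},\label{eq:even}\\
\Gamma(t)&> \frac n3\geq\frac{11}{3} &&\text{if $p$ is even and $k\equiv-1\ (\mathrm{mod}\ p)$}.\label{eq:special}
\end{align}
\end{lemma}

\begin{proof}
The admissible integers in $[-n,n]$ are $n-iq$ for $0\leq i\leq k$, and the class of $n-iq$ modulo $r$ is determined by $i$ modulo $p$. Since $2n\geq pq-1$ we have $k\geq p-1$, so every residue of $i$ occurs. Let $j=(p-1)/2$, $j=p/2$ and $j=p/2-1$ in the three cases respectively. The blocks $\{0,\dots,j-1\}$ and $\{k-j+1,\dots,k\}$ do not cover all residues modulo $p$. This is clear when $2j<p$, and when $2j=p$ they cover them only if $k\equiv-1$. A residue that they miss gives an admissible $t$ with $m(t)\leq n-jq$. By \eqref{eq:Gamma} and Lemma \ref{lem:lens}(1),
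\[
\Gamma(t)\geq\frac{j(2n-jq)-\lfloor p^2/4\rfloor}{p}.
\]
This is \eqref{eq:odd} or \eqref{eq:even} in the first two cases.

In the third case $k$ and $q$ are odd, so $\rho$ is odd and $q\geq3$. As $r$ is even we have $r\leq 2n$, so $k\geq p$ and hence $k\geq 2p-1$. Thus $2n>(2p-1)q$, and in particular $n\geq11$. If $p=4$, then $\Gamma(t)\geq(2n-q)/4-1>3n/7-1>n/3$. If $p\geq6$, then $jq<n/2$, $j/p\geq1/3$ and $p/4<n/6$, so $\Gamma(t)>n/2-n/6=n/3$.
\end{proof}

These bounds almost suffice when $q\geq 3$. For smaller $q$ the lens space can be very large, and we must choose $t$ so that $e(t)$ is close to $e(n)$.

\medskip
\noindent\textbf{Case A: $q\geq3$.}

\begin{lemma}\label{lem:A}
If $p\geq3$ and $q\geq3$, then $\Gamma(t)>(n-1)/3$ for some admissible $t$. Hence $n\leq3\thk(K)+3$.
\end{lemma}

\begin{proof}
If $p$ is even, then $r\leq2n$ and $p\leq 2n/3$, so both \eqref{eq:even} and \eqref{eq:special} give $\Gamma(t)\geq n/3$.

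Let $p$ be odd, and subtract $n/3$ from the right side of \eqref{eq:odd}. The result is strictly increasing in $n$, and at the lower bound $n=(pq-1)/2$ it equals
\[
\frac{q(p^2-3)-3p^2-4p+9}{12p}.
\]
This is $-1/3$ when $q=3$, and is larger when $q>3$. We are therefore done unless $q=3$ and $2n=3p-1$.

In that case choose $i\in\{1,2\}$ with $ip\equiv 2n\pmod 3$, and put $t=ip-n$. Then $t$ is admissible, and $e(t)=e(-n)=e(n)$. Since $r=2n+1$ and $|t|\leq n$, we have $m(t)=|t|$. Therefore
\[
\Gamma(t)=\frac{n^2-t^2}{3p}=\frac{i(2n-ip)}{3}\geq\frac{2(p-1)}{3}>\frac{p-1}{2}=\frac{n-1}{3}.\qedhere
\]
\end{proof}

\noindent\textbf{Case B: $q=2$.} Here $p$ is odd and $n\geq p$.

\begin{lemma}\label{lem:B}
If $q=2$ and $n\geq 7$, then $n\leq3\thk(K)+3$.
\end{lemma}

\begin{proof}
If $2n\geq3p$, then \eqref{eq:odd} gives $\Gamma(t)>\frac23\cdot\frac n2=\frac n3$. Suppose that $2n<3p$.

By \eqref{eq:NW} and periodicity, $|D(s+1)-D(s)|<2$ for all $s$. Since $D-e$ has period two and $p$ is odd,
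\[
2\big(e(s+1)-e(s)\big)=\big(D(s+1)-D(s)\big)+\big(D(s+p+1)-D(s+p)\big).
\]
Hence $|e(s+1)-e(s)|<2$ for all $s$.

Take $t=n-p-1$. It is admissible, and $-1\leq t<p/2$. Since $t-r<-n$ and $t+r>n$, we have $m(t)=|t|$, and $t$ is central. As $e(t)=e(n-1)$,
\[
\Gamma(t)>\frac{(p+1)(2n-p-1)}{2p}-2>n-\frac{p+1}{2}-2\geq\frac{n-5}{2}\geq\frac{n-4}{3}.
\]
Corollary \ref{cor:key}(2) applies because $r$ is even.
\end{proof}

\noindent\textbf{Case C: $q=1$.} Now $p=r$, every $t$ is admissible, and $D-e$ is constant. Because $k=2n$ is even, the case \eqref{eq:special} does not occur. The bounds \eqref{eq:odd} and \eqref{eq:even} become
\begin{equation}\label{eq:q1}
\Gamma(t)\geq\frac{r-1}{r}\Big(n-\frac r2\Big)\quad\text{($r$ odd)},\qquad \Gamma(t)\geq n-\frac r2\quad\text{($r$ even)}.
\end{equation}
These are useful when $r\leq n$. When $r>n$, every $t$ with $|t|<r-n$ is central and has $m(t)=|t|$. Corollary \ref{cor:key}(2) then gives
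\begin{equation}\label{eq:central}
\Gamma(t)=\Phi(n)-\Phi(t)\leq\thk(K)\qquad\text{for }|t|<r-n.
\end{equation}
We will travel from $n$ to such a $t$ using the steps $b$ and $c$ of Lemma \ref{lem:lens}. The point is that, apart from one easy case, these steps cannot both be short.

\begin{lemma}\label{lem:steps}
Suppose that $q=1$. For $u\in\{b,c\}$ and all $s$,
\begin{equation}\label{eq:step}
\Big|\Phi(s)-\Phi(s-u)-\frac{u(2s-u)}{r}\Big|<1.
\end{equation}
Moreover, $bc\equiv\pm1\pmod r$. If $c>1$, then $c^2\geq r-1$. If $c=1$ and $r>n$, then $\Gamma(0)=n$.
\end{lemma}

\begin{proof}
The left side of \eqref{eq:step} is $|e(s)-e(s-u)|$, which is less than one. We have $D(s)\equiv s^2/r-s\pmod{2\Z}$, so
\[
e(s+b+c)-e(s+b)-e(s+c)+e(s)\equiv 2bc/r\pmod{2\Z}.
\]
Comparison with Lemma \ref{lem:lens}(2) gives $bc\equiv\pm1\pmod r$. If $c>1$, then $c^2\geq bc\geq r-1$. If $c=1$ and $1\leq s\leq r$, then $\Phi(s)-\Phi(s-1)$ is an odd integer at distance less than one from $(2s-1)/r\in(0,2)$, so it equals $1$. Thus $\Phi(n)-\Phi(0)=n$ when $r>n$.
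\end{proof}

\begin{lemma}\label{lem:C}
If $q=1$, $p\geq3$ and $n\geq10$, then $n\leq3\thk(K)+3$.
\end{lemma}

\begin{proof}
If $r\leq n$, then \eqref{eq:q1} gives $\Gamma(t)\geq n/3$. If $n<r\leq4n/3$, then Lemma \ref{lem:lens}(1) gives $\Gamma(0)\geq n^2/r-r/4\geq5n/12$. So assume that $r>4n/3$, and hence $r\geq14$. By Lemma \ref{lem:steps} we may also assume that $c^2\geq r-1$.

Let $J=\lceil 2n/(3c)\rceil$ and $t=n-Jc$. If $J=1$, then $Jc=c\leq n$, because $c\leq r/2$. If $J\geq2$, then $c<2n/3$ and $Jc<2n/3+c$. In both cases $2n/3\leq Jc\leq 4n/3$, so $|t|\leq n/3<r-n$ and \eqref{eq:central} applies. Put $X=n^2/r$. Using \eqref{eq:step} $J$ times,
\[
\Gamma(t)>\frac{n^2-t^2}{r}-J\geq\frac{8X}{9}-J.
\]
Since $r\leq2n+1$ we have $X>n/2-1/4$, and so $(n-4)/3<2X/3-7/6$. To conclude that $\Gamma(t)>(n-4)/3$, it is therefore enough to check that
\[
\frac{2X}{9}\geq J-\frac76.
\]
For $J\leq2$ this holds because $X>19/4$. For $J\geq3$, the inequality $(J-1)c<2n/3$ gives $n^2>\frac94(J-1)^2(r-1)$, and hence
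\[
\frac{2X}{9}>\frac{r-1}{2r}(J-1)^2\geq\frac{13}{28}(J-1)^2\geq J-\frac76.\qedhere
\]
\end{proof}

\section{Remaining cases and thickness one}\label{sec:remaining}

It remains to consider $\RP$ summands, and the knots of small genus excluded from Lemmas \ref{lem:B} and \ref{lem:C}. The latter matter only when $\thk(K)\leq1$.

\medskip
\noindent\textbf{Case D: $p=2$.} Now $q$ is odd and $n\geq q$, so $k\geq2$. Apart from $n$ itself there is just one admissible class modulo $r$, that of $n-q$.

\begin{lemma}\label{lem:D}
Suppose that $p=2$ and put $t=n-q$. Then $\Gamma(t)$ is odd. If $k$ is even, then $\Gamma(t)\geq(2n-q-1)/2$. If $k$ is odd, then $\rho$ is odd and $\Gamma(t)\geq(k\rho-1)/2$.
\end{lemma}

\begin{proof}
The integers in $[-n,n]$ congruent to $t$ modulo $r$ are the $n-iq$ with $i$ odd and $1\leq i\leq k$. The largest is $n-q$. If $k$ is even, the smallest is $-n+\rho+q$, so $m(t)=n-q$ and $(n^2-m(t)^2)/r=(2n-q)/2$. If $k$ is odd, then $\rho=2n-kq$ is odd and the smallest is $-n+\rho$. So $m(t)=n-\rho$ and $(n^2-m(t)^2)/r=k\rho/2$. In both cases $n-m(t)$ is odd, and $|e(t)-e(n)|\leq1/2$ by Lemma \ref{lem:lens}(1).
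\end{proof}

\begin{remark}
When $k$ is odd, $\Gamma(t)$ can stay bounded while $n$ grows, and this is a real limitation of Lemma \ref{lem:periodicity}. Take an odd $q\geq3$ and let $n=(3q+1)/2$. Add to $\CFK^\infty(T(2,q))$ four square complexes of side length one: two centered at Alexander gradings $\pm n$ with $\delta=(q+1)/2$, and two centered at $\pm(n-1)$ with $\delta=(q-1)/2$. The result has thickness one. A square centered at $s$ adds one copy of $\F$ to $A_s^+$, in grading $s^2/r-\delta-1$. For $r=2q$ we have $\Gamma(1-n)=1$, so the new classes in $[n]$ and $[1-n]$ correspond exactly as Lemma \ref{lem:periodicity} requires, and likewise for their conjugates. We do not know whether any knot has this complex.
\end{remark}

\subsection{Obstructions for thickness at most one}

If $\thk(K)\leq1$, then $\Gamma(t)\leq2$ for every admissible $t$, and $\Gamma(t)=2$ is the equality case of Corollary \ref{cor:key}(1).

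\begin{lemma}\label{lem:oneA}
If $p\geq3$ and $q\geq2$, then $\thk(K)\geq2$.
\end{lemma}

\begin{proof}
Suppose that $\thk(K)\leq1$. Then \eqref{eq:special} cannot occur. If $p$ is even, then $q\geq3$ and \eqref{eq:even} gives $2\geq n-(r+p)/4\geq p(q-1)/4$. This forces $(p,q,n)=(4,3,6)$.

Let $p$ be odd. The right side of \eqref{eq:odd} is at least $(p^2-1)/(4p)$ when $q=2$, and at least $(p-1)\big((p+1)q-p-3\big)/(4p)$ when $q\geq3$. These exceed $2$ unless $(p,q)$ is one of $(3,2)$, $(3,4)$, $(5,2)$, $(5,3)$, $(7,2)$. For these five pairs, \eqref{eq:odd} gives $n\leq5,\,6,\,6,\,7,\,7$ respectively. Together with $2n\geq pq-1$, this leaves nine triples $(p,q,n)$ in all.

Seven of them appear in the table, each with an admissible central $t$ satisfying $m(t)=t$. The last row is the lower bound $(n^2-t^2)/r-\lfloor p^2/4\rfloor/p$ for $\Gamma(t)$.
\[
\begin{array}{c|ccccccc}
(p,q,n)&(3,2,3)&(3,2,4)&(3,4,6)&(4,3,6)&(5,2,5)&(5,2,6)&(7,2,7)\\ \hline
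t&1&0&2&0&1&0&1\\
\text{bound}&2/3&2&2&2&6/5&12/5&12/7
\end{array}
\]
In each column $n-t$ is even, so $\Gamma(t)$ is a positive even integer. As $r$ is even, this contradicts Corollary \ref{cor:key}(2).

For $(5,3,7)$, Lemma \ref{lem:A} provides a $t$ with $\Gamma(t)>2$. For $(3,2,5)$ we have $m(3)=3$ and $\Gamma(3)\geq16/6-2/3=2$, so Corollary \ref{cor:key}(1) gives $f(3)\leq f(1)$. However, $1\equiv3\pmod q$, and so
\[
f(3)-f(1)=\Phi(3)-\Phi(1)=8/6+e(1)-e(3)\geq2/3.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:oneB}
If $q=1$, $p\geq3$ and $\thk(K)\leq1$, then $(n,r)$ is $(1,3)$, $(2,5)$ or $(3,3)$.
\end{lemma}

\begin{proof}
\textbf{Subcase 1: $r\leq n$.} By \eqref{eq:q1}, the pair $(n,r)$ is $(3,3)$, $(4,3)$, $(4,4)$ or $(5,5)$. For $(4,3)$ we have $m(0)=3$, so $\Gamma(0)$ is odd and at least $7/3-2/3$. Then $\Gamma(0)\geq3$, which is impossible.

For $(4,4)$ and $(5,5)$ we have $m(2)=2$ and $m(2)=3$ respectively. Thus
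\[
\Gamma(2)=3+e(2)-e(0)\qquad\text{or}\qquad\Gamma(2)=\tfrac{16}{5}+e(2)-e(0).
\]
Lemma \ref{lem:lens}(1) forces $\Gamma(2)=2$, with $e(0)-e(2)$ equal to $1$ or $6/5$ respectively. In both cases $f(2)-f(0)=4/r+e(0)-e(2)=2$. Hence $f(m(2))\geq f(2)-1>f(0)$, contrary to Corollary \ref{cor:key}(1).

\smallskip
\noindent\textbf{Subcase 2: $r>n$.} By \eqref{eq:central}, $\Gamma(t)\leq1$ whenever $0\leq t<r-n$. If $c=1$, then Lemma \ref{lem:steps} gives $n=1$, and so $r=3$. Assume from now on that $c\geq2$. Since $c$ is coprime to $r$, we have $r\geq2c+1$.

We claim that $2n-r\leq2$. We may assume that $r\leq2n$, so that $w=r-n$ lies in $[1,r/2]$. Since $D(n)=D(w)$, we have $\Phi(n)-\Phi(w)=2n-r$. Also $\Phi(w)-\Phi(w-1)=\pm1$. Hence $1\geq\Gamma(w-1)\geq2n-r-1$, as claimed.

Let $u\in\{b,c\}$ with $u\geq2$. Then $u\leq n$. We also have $u>2n-r$, because $u=2$ requires $r$ to be odd. So $0\leq n-u<r-n$. The integer $\Gamma(n-u)$ is therefore at most $1$, and it has the parity of $u$. By \eqref{eq:step},
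\[
u(2n-u)<2r\quad\text{if $u$ is odd},\qquad u(2n-u)<r\quad\text{if $u$ is even}.
\]
Since $2n-u\geq(r-1)/2$ and $r>2u$, this rules out $u\geq4$. If $u=2$, then $4n-4<r\leq 2n+1$ and $r\geq5$, so $(n,r)=(2,5)$.

Otherwise $c=3$, $b\in\{1,3\}$ and $r\geq7$. The congruence $bc\equiv\pm1\pmod r$ then forces $b=3$ and $r\in\{8,10\}$. The inequalities $3(2n-3)<2r$ and $r\leq2n$ leave only $(n,r)=(4,8)$.

To exclude this pair, apply \eqref{eq:step} with $u=3$ and $s=4,2,5$. The differences involved are odd, so
\[
\Phi(4)-\Phi(1)=1,\qquad\Phi(2)-\Phi(-1)=1,\qquad\Phi(5)-\Phi(2)=3.
\]
As $\Phi(-1)=\Phi(1)$ and $\Phi(5)=\Phi(3)+2$, we obtain $f(4)=f(1)+1$ and $f(3)=f(1)+2$. Thus $\Gamma(1)=1$ and $\Gamma(3)=-1$. Since $t=1$ is central and $r$ is even, Proposition \ref{prop:key} gives $\theta\geq1$. So $\theta=1$ and $\dmax=\dmin+1$.

The equation $f(4)=f(3)-1$ says that $V_3=V_4+1$, so the bottom of the tower of $A_3^+$ has Maslov degree $-2V_3\leq-2$. Lemma \ref{lem:kernel}(2) gives $-2V_3\geq2-\dmax$, and hence $\dmax\geq4$. On the other hand, Proposition \ref{prop:key} with $t=3$ provides a non-zero element of $A_3^+$ that is killed by $U$ and has grading $9/8-\dmin-3$. By \eqref{eq:grading}, its Maslov degree is $-\dmin=1-\dmax$. This is negative and less than $2-\dmax$, which contradicts Lemma \ref{lem:kernel}(2).
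\end{proof}

\subsection{Proofs of Theorems \ref{thm:main} and \ref{thm:one}}\label{subsec:proofs}

Let $K$ be a hyperbolic knot with a reducing slope $r$, mirrored so that $r>0$. Choose a lens space summand $L$ of $S^3_r(K)$ whose order $p$ is as large as possible. Lens spaces are irreducible, so the complementary summand $Y$ is not $S^3$. By \eqref{eq:MS}, the standing assumptions of Section \ref{sec:background} hold.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose first that $p\geq3$. If $n\geq10$, then Lemmas \ref{lem:A}, \ref{lem:B} and \ref{lem:C} give $n\leq3\thk(K)+3$. If $n\leq9$, this inequality is automatic when $\thk(K)\geq2$. When $\thk(K)\leq1$, Lemmas \ref{lem:oneA} and \ref{lem:oneB} give $n\leq3$. So alternative (1) holds.

Now suppose that $p=2$. Since $H_1(S^3_r(K))$ is cyclic, $L=\RP$ is the only lens space summand, and $r=2\det(K)$ by Lemma \ref{lem:det}. Let $t=n-q$. If $k$ is even, then Lemma \ref{lem:D} shows that $\Gamma(t)$ is odd and at least $(n-1)/2$. Hence $\Gamma(t)>(n-1)/3$, and (1) holds. If $k$ is odd, then $k\geq3$, the remainder $\rho$ is odd, and $(k\rho-1)/2\leq\Gamma(t)\leq\thk(K)+1$. This is alternative (2).
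\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:one}]
If $p\geq3$, then Lemmas \ref{lem:oneA} and \ref{lem:oneB} show that $(g,r)$ is $(2,3)$, $(3,5)$ or $(4,3)$.

If $p=2$, then $r=2\det(K)$. The integer $\Gamma(n-q)$ is odd and at most $2$, so it is at most $1$. When $k$ is even, Lemma \ref{lem:D} gives $2n-q\leq3$. Since $n\geq q$, the pair $(g,r)$ is $(2,2)$, $(3,2)$ or $(4,6)$, and the pair $(3,2)$ satisfies $3\det(K)=2g-3$. When $k$ is odd, Lemma \ref{lem:D} gives $k\rho\leq3$. Then $k=3$ and $\rho=1$, which again says that $3\det(K)=2g-3$.

The last sentence of the theorem follows because the conjecture holds for torus knots and satellites \cite{Mos71,Sch90}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:large}]
A counterexample would be hyperbolic, and would satisfy alternative (2) of Theorem \ref{thm:main}. Its slope would be even, and $q=\det(K)$ would satisfy $q\geq3$ and $3q<2g$. Since $(\rho-1)(kq-1)\geq0$, we would also have
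\[
2g=kq+\rho+2\leq k\rho q+3\leq(2\thk(K)+4)q.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:two}]
Two reducing slopes would be consecutive integers. Theorem \ref{thm:one} allows this only in genus two, where it is excluded by Hom, Lidman and Zufelt \cite{HLZ15}. A surgery with three prime summands would have two lens space summands of coprime orders. We would then have $p\geq3$ and $q\geq2$, contrary to Lemma \ref{lem:oneA}.
\end{proof}

\end{document}
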